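\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[letterpaper,textwidth=6.35in,textheight=9.25in,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S^{2n+1}}
\newcommand{\Ball}{\mathbb B^{n+1}}
\newcommand{\Dn}{\mathcal D_n}
\newcommand{\I}{\mathcal I}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Jone}{\mathcal J_{1,n}}
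\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\mean}[1]{\langle #1\rangle_{\sigma}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\,d\sigma}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks[2]

\title[CR Moser--Onofri under covariance constraints]{Sharp Moser--Onofri inequalities on the CR sphere under covariance constraints and their application to the best stability constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In this paper, we improve the centered Moser--Onofri inequality on the CR sphere $\Sph$ in terms of the largest eigenvalue $\Lambda\in[\frac1{n+1},1)$ of the covariance matrix of the exponential density. The factor $1/2$ of Chen and Lu is replaced by $\Lambda/(1+\Lambda)$. The factor $1/(m+1)$ of Li and Sun, for vanishing holomorphic moments up to order $m$, is replaced by $1/(m+\Lambda^{-1})$. For each $d=1,\ldots,n+1$, this gives the sharp factor $1/(d+1)$ for centered functions with $\Lambda\leq1/d$; in the isotropic case it is $1/(n+2)$. For the dual logarithmic Hardy--Littlewood--Sobolev inequality for centered densities, we find the sharp constant under every bound on $\Lambda$. As an application, we prove that the best stability constant $c_n$ of the CR Moser--Onofri inequality exceeds $1/2$ in every dimension and that $1-c_n$ has the exact order $(\log n)/n$.
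\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}
\subsection{Moser--Onofri inequalities under moment constraints}
The aim of this paper is to prove sharp Moser--Onofri inequalities on the CR sphere under constraints on the mixed second moments of the exponential density, and to use them to estimate the best constant in the global stability inequality. We first review the known results.

On ordinary spheres, the sharp exponential inequalities are due to Onofri \cite{Onofri} and Beckner \cite{Beckner}. Aubin \cite{Aubin} observed that the coefficient of the energy can almost be halved when the center of mass vanishes. The sharp form of this improvement, conjectured by Chang and Yang \cite{CY}, was proved by Gui and Moradifam \cite{GM} on $\mathbb S^2$ and by Gui, Li, Wei, and Ye \cite{GLWY} in higher dimensions. On the circle, sharp inequalities are known for moments of every order \cite{OPS,Widom}. On $\mathbb S^2$, Chang and Hang \cite{CH} treated higher moments with an arbitrarily small loss in the coefficient and an additive constant. For almost sharp CR Sobolev inequalities of this kind, see \cite{Yan}.

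We fix $n\geq1$, write $N=n+1$, and let $\sigma$ be the uniform probability measure on $\Sph\subset\C^N$. Let $A'_Q$ be the conditional intertwinor and $\Dn$ its form domain in the real CR-pluriharmonic functions; see Subsection~\ref{sec:energy}. For $F\in\Dn$, put
\[
\mean F=\int F\dd,\qquad Z(F)=\int e^F\dd,\qquad \rho_F=\frac{e^F}{Z(F)},\qquad
E(F)=\frac{\ip F{A'_QF}}{2(n+1)!},
\]
and
\[
\mathcal J_{\alpha,n}(F)=\alpha E(F)+\mean F-\log Z(F).
\]
We write $J_\tau$ for the Jacobian of a CR automorphism $\tau\in\Aut(\Sph)$. The basic inequality is due to Branson, Fontana, and Morpurgo \cite{BFM}.

\begin{theoremA}
The functional $\Jone$ is nonnegative on $\Dn$, and its zero set is
\[
\mathcal M=\{c+\log J_\tau:c\in\R,\ \tau\in\Aut(\Sph)\}.
\]
The maps $F\mapsto F_\tau=F\circ\tau+\log J_\tau$ preserve $\Dn$, $Z$, and $\Jone$.
\end{theoremA}

By a \emph{density} we mean a function $\rho\geq0$ on $\Sph$ with $\int\rho\dd=1$. For an integer $m\geq1$, consider the condition
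\begin{equation}\label{eq:moments}
\int\zeta^\gamma\rho\dd=0\qquad\text{for all multi-indices with }1\leq|\gamma|\leq m.
\end{equation}
A density is \emph{centered} if this holds with $m=1$, and $F$ is centered if $\rho_F$ is. Put $\delta(F)=\inf_{h\in\mathcal M}E(F-h)$. Chen and Lu \cite{ChenLu} proved the CR analogue of the Chang--Yang conjecture and deduced a stability estimate.

\begin{theoremB}
If $F\in\Dn$ is centered, then $\mathcal J_{1/2,n}(F)\geq0$, and no smaller number can replace $1/2$. Moreover, $\Jone(F)\geq\frac12\delta(F)$ for all $F\in\Dn$.
\end{theoremB}

Independently, Li and Sun \cite{LiSun} treated holomorphic moments of every order, together with the dual logarithmic Hardy--Littlewood--Sobolev (HLS) inequality. Set
\[
\Ent(\rho)=\int\rho\log\rho\dd,\qquad
\I(\rho)=\iint\log\frac1{|1-\zeta\cdot\bar\eta|}\,\rho(\zeta)\rho(\eta)\,d\sigma_\zeta\,d\sigma_\eta,
\]
and let $F_{>m}$ be the sum of the spherical harmonic components of $F$ of degree greater than $m$.

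\begin{theoremC}
If a density $\rho$ of finite entropy satisfies \eqref{eq:moments}, then $\Ent(\rho)\geq N(m+1)\I(\rho)$. If $F\in\Dn$ and $\rho_F$ satisfies \eqref{eq:moments}, then $\log Z(F)-\mean F\leq E(F_{>m})/(m+1)$. Both constants are sharp.
\end{theoremC}

These results make no use of the mixed moments $\int\zeta_i\bar\zeta_j\rho\dd$, and their sharpness comes from densities that concentrate in a single complex line. We measure this kind of concentration by
\[
C(\rho)=\int\zeta\zeta^*\rho\dd,\qquad
\Lambda(\rho)=\max_{|v|=1}\int|\zeta\cdot\bar v|^2\rho\dd.
\]
For a centered density, $C(\rho)$ is the Hermitian covariance matrix. It is positive definite with trace one, and $\Lambda(\rho)$ is its largest eigenvalue. Hence
\[
\frac1{n+1}\leq\Lambda(\rho)<1.
\]
Our main result keeps the hypotheses of Theorems B and C and lowers the coefficient for every admissible function.

\begin{theorem}\label{thm:main}
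Let $n,m\geq1$. If $F\in\Dn$ and $\rho_F$ satisfies \eqref{eq:moments}, then, with $\Lambda=\Lambda(\rho_F)$,
\begin{equation}\label{eq:main}
\log Z(F)-\mean F\leq\frac{1}{m+\Lambda^{-1}}\,E(F_{>m}),
\end{equation}
with equality exactly for the constants. In particular, for each integer $1\leq d\leq n+1$,
\begin{equation}\label{eq:main-d}
\mathcal J_{1/(d+1),n}(F)\geq0\qquad\text{for all centered }F\in\Dn\text{ with }\Lambda(\rho_F)\leq1/d.
\end{equation}
The factor $1/(d+1)$ is sharp: for $0<\alpha<1/(d+1)$, the functional $\mathcal J_{\alpha,n}$ is unbounded below on this class.
\end{theorem}

The case $d=1$ of \eqref{eq:main-d} is the centered inequality in Theorem~B. At the other end of the range we obtain the following.

\begin{corollary}\label{cor:isotropic}
Suppose that $F\in\Dn$ satisfies
\[
\int\zeta_je^F\dd=0,\qquad \int\Bigl(\zeta_i\bar\zeta_j-\frac{\delta_{ij}}{n+1}\Bigr)e^F\dd=0\qquad(1\leq i,j\leq n+1).
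\]
Then
\[
\log Z(F)-\mean F\leq\frac1{2(n+2)!}\ip F{A'_QF}.
\]
The coefficient is sharp, and only the constants give equality.
\end{corollary}

Chen and Lu showed that the Hessian of $\mathcal J_{\alpha,n}$ at a constant, under the centering constraint, is nonnegative exactly for $\alpha\geq1/(n+2)$ \cite[Remark 3.2]{ChenLu}. By Corollary~\ref{cor:isotropic}, this local threshold is also the global one on isotropic densities.

We deduce Theorem~\ref{thm:main} from its dual form, which for $m=1$ is sharp on the whole range of $\Lambda$.

\begin{theorem}\label{thm:entropy}
Let $n,m\geq1$ and $\frac1{n+1}\leq\lambda\leq1$. Let $\K_{m,\lambda}$ be the set of densities of finite entropy that satisfy \eqref{eq:moments} and $\Lambda(\rho)\leq\lambda$. Then
\begin{equation}\label{eq:entropy}
\Ent(\rho)\geq(n+1)\Bigl(m+\frac1\lambda\Bigr)\I(\rho),\qquad\rho\in\K_{m,\lambda},
\end{equation}
with equality exactly for $\rho=1$. For $m=1$, the constant is sharp for every $\lambda$.
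\end{theorem}

Our application concerns the largest constant $c_n$ such that
\[
\Jone(F)\geq c_n\,\delta(F)\qquad\text{for all }F\in\Dn.
\]
Theorem~B gives $c_n\geq1/2$, and the abstract of \cite{ChenLu} describes this stability constant as the best one. It turns out not to be optimal in any dimension.

\begin{theorem}\label{thm:stability}
For every $n\geq1$,
\[
\frac12<c_n\leq\frac{n+1}{n+2}\qquad\text{and}\qquad
c_n\geq\frac{n+1}{n+5}\Bigl(\frac4{n+5}\Bigr)^{4/(n+1)}.
\]
Moreover,
\begin{equation}\label{eq:asymptotics}
1\leq\liminf_{n\to\infty}\frac{n(1-c_n)}{\log n}\leq\limsup_{n\to\infty}\frac{n(1-c_n)}{\log n}\leq4.
\end{equation}
\end{theorem}

\begin{remark}
We do not claim that our constants are optimal when $m\geq2$ and $\lambda<1$. For instance, under the Chang--Hang condition that all moments of $\rho_F\dd$ of degree at most $m$, with $m\geq2$, agree with those of $\sigma$, Theorem~\ref{thm:main} gives the factor $1/(m+n+1)$, and the best factor remains open. We also leave open the best factor in \eqref{eq:main-d} for noninteger $d$, and the exact value of $c_n$.
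\end{remark}

\subsection{Main steps of the proof}
Following Li and Sun \cite{LiSun}, we work with densities, so that the multipliers of the holomorphic constraints are absorbed in a holomorphic exponent. We truncate $\I$ to finitely many degrees, which makes the existence of a minimizer immediate. The Euler--Lagrange equation reads
\[
\rho=|e^f|^2e^{-\zeta^*A\zeta},
\]
where $f$ is holomorphic and the Hermitian matrix $A$ is the multiplier of the covariance constraint.

The matrix $A$ is the main difficulty. The rigidity arguments in \cite{ChenLu,LiSun} write $\rho=|h|^2$ with $h$ holomorphic and compare an identity and an inequality for the radial energy of $h$. Here $\log\rho$ need not be pluriharmonic. Our observation is that, in coordinates where $A=\diag(a_1,\ldots,a_N)$ and $a_1$ is the \emph{largest} eigenvalue,
\[
e^{-\zeta^*A\zeta}=e^{-a_1}\exp\sum_{j\geq2}(a_1-a_j)|\zeta_j|^2\qquad\text{on }\Sph.
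\]
The right side is the squared norm of an $\ell^2$-valued holomorphic function that does not depend on $z_1$. Thus $\rho=|g|^2$ with $g$ holomorphic and $\partial_1g=(\partial_1f)g$. The radial identity for $g$ contains a term in $A$ of the wrong sign, but the identity for $z_1\partial_1$ does not contain $A$ at all.

We therefore prove a moment estimate in one direction, Theorem~\ref{thm:moment}. It combines the summation identity of Chen and Lu \cite[Lemma 4.2]{ChenLu} with a Bessel inequality in which $\lambda$ appears. The estimate forces $g$ to be independent of $z_1$. Since the covariance in the first direction is at least $1/N$, this is possible only if $g$ is constant.

The stability estimate in Theorem~B comes from centering $\rho_F$, following Carlen \cite{Carlen}. We center a different density, namely the minimizer of a Gibbs functional penalized by the logarithmic HLS deficit. We test its second variation with linear functions, as Frank and Lieb did in \cite{FL}, and find that its covariance is small. Theorem~\ref{thm:entropy} then applies with a large constant. The idea of paying a little free energy for a small covariance is suggested by the work of Eldan \cite{Eldan}.

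\subsection{Organization}
Section~2 collects the facts on the energy space, duality, and Hardy spaces that we use. Section~3 constructs minimizers and derives their Euler--Lagrange equation, and Section~4 classifies them. Theorems~\ref{thm:main} and~\ref{thm:entropy} are proved in Section~5, and Theorem~\ref{thm:stability} in Section~6. The proofs do not rely on Theorems B and C.

\section{Preliminaries}
In this section, we fix the spectral notation, describe the duality between functions and densities, and record the formulas for backward shifts on the Hardy space. Inner products are conjugate-linear in the first variable.

\subsection{The energy space and the holomorphic moments}\label{sec:energy}
The homogeneous holomorphic polynomials of degree $k$ form a subspace $\mathcal H_k\subset L^2(\sigma)$ of dimension $d_k=\binom{k+n}n$, with reproducing kernel $d_k(\zeta\cdot\bar\eta)^k$. On $\mathcal H_k$ and its conjugate, $A'_Q$ is multiplication by $n!\,kd_k$ \cite{BFM}. Thus $\Dn$ consists of the real functions
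\begin{equation}\label{eq:energy}
F=\mean F+2\Rea\sum_{k\geq1}f_k,\quad f_k\in\mathcal H_k,\qquad\text{with}\quad E(F)=\frac1N\sum_{k\geq1}kd_k\norm{f_k}_2^2<\infty.
\end{equation}
The same series extends $F$ to the unit ball $\Ball$. We write $E(F,G)$ for the associated symmetric bilinear form, $F_{\leq L}=F-F_{>L}$, and $F_{\leq\infty}=F$. Theorem~A, applied to multiples of $F$, shows that $e^F\in L^q$ for all $q<\infty$.

It is convenient to index monomials by words $\bi=(i_1,\ldots,i_k)$ in the letters $1,\ldots,N$. We put $|\bi|=k$ and $z_\bi=z_{i_1}\cdots z_{i_k}$, allow the empty word $\emptyset$, and denote concatenation by $\bi\bj$. Then $(\zeta\cdot\bar\eta)^k=\sum_{|\bi|=k}\zeta_\bi\bar\eta_\bi$. For a complex-valued $u\in L^1$ and $1\leq L\leq\infty$, define
\[
s_k(u)=\sum_{|\bi|=k}\Bigl|\int\zeta_\bi u\dd\Bigr|^2,\qquad \I_L(u)=\sum_{1\leq k\leq L}\frac{s_k(u)}k.
\]
For a density, $0\leq s_k\leq1$ and $\I_\infty=\I$. The latter follows by expanding $-\log|1-r\zeta\cdot\bar\eta|$ and letting $r\uparrow1$, since $\frac12|1-w|\leq|1-rw|\leq2$ for $|w|\leq1$. We write $\I=\I_\infty$ in general; its square root satisfies the triangle inequality. For real $u$, the polynomials
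\[
P_ku(z)=\int(z\cdot\bar\eta)^ku(\eta)\,d\sigma_\eta
\]
satisfy $d_k\norm{P_ku}_2^2=s_k(u)$. If also $u\in L^2$, then $d_kP_ku$ is its projection on $\mathcal H_k$, so that
\begin{equation}\label{eq:L2}
\sum_{k\geq1}d_ks_k(u)\leq\norm u_2^2.
\end{equation}

\subsection{CR automorphisms and duality}
The Jacobians of CR automorphisms are exactly the Poisson--Szeg\H o kernels
\[
J_a(\zeta)=\frac{(1-|a|^2)^N}{|1-\zeta\cdot\bar a|^{2N}},\qquad a\in\Ball.
\]
Integration against $J_a$ evaluates pluriharmonic functions at $a$, and $J_a\dd$ tends weakly to the point mass at $\eta$ as $a\to\eta\in\Sph$; see \cite{Rudin,BFM}. Automorphisms act on densities by $\rho_\tau=(\rho\circ\tau)J_\tau$. By the center-of-mass lemma \cite[Appendix B]{FL}, every density $\rho$ has a centered image $\rho_\tau$.

We shall use the Gibbs inequality
\begin{equation}\label{eq:Gibbs}
\int V\rho\dd\leq\Ent(\rho)+\log\int e^V\dd,
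\end{equation}
in which equality of finite quantities holds exactly when $\rho$ is proportional to $e^V$. The next lemma is the usual duality between the Moser--Onofri and logarithmic HLS inequalities; compare \cite{BFM}.

\begin{lemma}\label{lem:duality}
Let $\rho$ be a density of finite entropy and let $F\in\Dn$. The potential $U_\rho=2N\Rea\sum_{k\geq1}k^{-1}P_k\rho$ belongs to $\Dn$, and
\begin{equation}\label{eq:pairing}
\int(F-\mean F)\rho\dd=2E(F,U_\rho),\qquad E\bigl((U_\rho)_{\leq L}\bigr)=N\I_L(\rho).
\end{equation}
The deficit $\G(\rho)=\Ent(\rho)-N\I(\rho)$ is nonnegative, and
\begin{equation}\label{eq:square}
E(F)+\mean F-\int F\rho\dd+\Ent(\rho)=E(F-U_\rho)+\G(\rho).
\end{equation}
Each of the two terms on the right is invariant under $(F,\rho)\mapsto(F_\tau,\rho_\tau)$.
\end{lemma}
\begin{proof}
By Theorem~A, $\int e^{t|F-\mean F|}\dd\leq2e^{t^2E(F)}$. Inserting this in \eqref{eq:Gibbs} and optimizing in $t>0$ gives
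\begin{equation}\label{eq:continuity}
\int|F-\mean F|\rho\dd\leq2\bigl(\Ent(\rho)+\log2\bigr)^{1/2}E(F)^{1/2}.
\end{equation}
By the Riesz theorem, the first identity in \eqref{eq:pairing} holds for some $U_\rho\in\Dn$ of mean zero. Testing with polynomials identifies its components, and \eqref{eq:energy} gives the second identity. Expanding $E(F-U_\rho)$ yields \eqref{eq:square}. By \eqref{eq:Gibbs}, the left side of \eqref{eq:square} is at least $\Jone(F)\geq0$, and the choice $F=U_\rho$ shows that $\G(\rho)\geq0$.

Finally, $E(F)+\mean F=\Jone(F)+\log Z(F)$ is invariant by Theorem~A, and $\int(\log\rho-F)\rho\dd$ is invariant by a change of variables. Hence the left side of \eqref{eq:square} is invariant, and so is its minimum over $F$, which is $\G(\rho)$.
\end{proof}

For $\rho=J_a$ we have $P_k\rho=(z\cdot\bar a)^k$, and $\G(J_a)=\G(1)=0$. Therefore
\begin{equation}\label{eq:bubble}
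U_{J_a}=-2N\log|1-\zeta\cdot\bar a|,\qquad \Ent(J_a)=N\I(J_a)=N\log\frac1{1-|a|^2}.
\end{equation}
Since $(J_{\tau^{-1}})_\tau=1$ and $U_1=0$, the lemma also gives
\begin{equation}\label{eq:distance}
\delta(F)=\inf_{a}E(F-U_{J_a})=\inf_\tau E(F_\tau).
\end{equation}
In particular, $\delta(F_\tau)=\delta(F)$.

\begin{lemma}\label{lem:compact}
Let $\rho_j$ be densities with $\Ent(\rho_j)\leq H$. Along a subsequence, $\rho_j$ converges weakly in $L^1$ to a density $\rho$, and
\[
\Ent(\rho)\leq\liminf\Ent(\rho_j),\qquad \I(\rho_j)\to\I(\rho),\qquad \int F\rho_j\dd\to\int F\rho\dd\quad(F\in\Dn).
\]
\end{lemma}
\begin{proof}
Weak compactness follows from the Dunford--Pettis theorem, and the entropy is weakly lower semicontinuous. For the last limit, apply \eqref{eq:continuity} to $F_{>L}$ and let $L\to\infty$.

Each $s_k$ is weakly continuous, so it remains to show that $\I-\I_L\to0$ uniformly on densities $\mu$ with $\Ent(\mu)\leq H$. For $T>1$, let $\mu'=\mu\mathbf 1_{\{\mu\leq T\}}$, $\mu''=\mu-\mu'$, and $\varepsilon=\int\mu''\dd$. By \eqref{eq:L2}, $(\I-\I_L)(\mu')\leq T/L$. Also $\varepsilon\log T\leq\int\mu''\log\mu''\dd\leq H+1$. If $\varepsilon>0$, the inequality $\G(\mu''/\varepsilon)\geq0$ gives
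\[
N\I(\mu'')\leq\varepsilon(H+1)+\varepsilon^2\log(1/\varepsilon)\leq(H+2)^2/\log T.
\]
Now choose first $T$ and then $L$ large.
\end{proof}

\subsection{The vector-valued Hardy space}
Let $H^2$ be the Hardy space of $\ell^2$-valued holomorphic functions on $\Ball$, with the norm of $L^2(\sigma;\ell^2)$. Let $S_j$ be multiplication by $z_j$, let $S_\bi$ be multiplication by $z_\bi$, and put $R=\sum_jz_j\partial_j$. The monomials are orthogonal, and $\norm{z^\gamma}_2^2=n!\gamma!/(n+|\gamma|)!$ \cite[Section 1.4]{Rudin}. Consequently,
\begin{equation}\label{eq:shifts}
\norm{S_jz^\gamma}_2^2=\frac{\gamma_j+1}{|\gamma|+N}\norm{z^\gamma}_2^2,\qquad
\norm{S_j^*z^\gamma}_2^2=\frac{\gamma_j}{|\gamma|+n}\norm{z^\gamma}_2^2,\qquad
(R+N)S_j^*=\partial_j.
\end{equation}
For $g=\sum_\gamma g_\gamma z^\gamma\in H^2$, the two quantities that we shall compare are
\[
\Rcal_1(g)=\sum_\gamma\gamma_1\norm{g_\gamma z^\gamma}_2^2,\qquad
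\Scal_1(g)=\sum_{\bi}\Bigl|\int\zeta_1\zeta_\bi|g|^2\dd\Bigr|^2,
\]
where the last sum is over all words. If $\partial_1g\in H^2$, then $\Rcal_1(g)=\ip g{z_1\partial_1g}$.

\section{The constrained entropy problem and its minimizers}
In this section, we determine the form of the minimizers associated with Theorem~\ref{thm:entropy}. Here and in Section~4 we fix $m\geq1$ and $1/N\leq\lambda\leq1$, and write
\[
\K=\K_{m,\lambda},\qquad D=m+\frac1\lambda,\qquad \Phi_L(\rho)=\Ent(\rho)-ND\,\I_L(\rho)\quad(1\leq L\leq\infty).
\]
Note that $1\in\K$, and that $\K$ and $\Phi_L$ are unitarily invariant. We start with a convex problem, for which the multipliers can be constructed directly.

\begin{lemma}\label{lem:multipliers}
Let $U\in\Dn$. The functional $\rho\mapsto\Ent(\rho)-\int U\rho\dd$ has a unique minimizer $\nu$ on $\K$. It satisfies
\[
\nu=\exp(U+2\Rea p-\zeta^*A\zeta),\qquad A\bigl(\lambda I-C(\nu)\bigr)=0,
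\]
where $p$ is a holomorphic polynomial of degree at most $m$ and $A\geq0$ is a Hermitian matrix.
\end{lemma}
\begin{proof}
For $A\geq0$ and $p$ of degree at most $m$ with $p(0)=0$, set
\[
V=U+2\Rea p-\zeta^*A\zeta,\qquad \Psi(p,A)=\log\int e^V\dd+\lambda\tr A.
\]
We claim that $\Psi$ attains its minimum. Since $\Psi(p,A+tI)=\Psi(p,A)+t(N\lambda-1)$ and $N\lambda\geq1$, it is enough to consider the closed cone of pairs with $\det A=0$. The function $\phi=2\Rea p-\zeta^*A\zeta+N^{-1}\tr A$ has mean zero. It vanishes identically only if $p=0$ and $A$ is scalar, which on this cone means $(p,A)=0$. By homogeneity and compactness, $\int\phi_+e^U\dd\geq c|(p,A)|$ on the cone, with $c>0$. As
\[
\Psi\geq\log\int e^{U+\phi}\dd\geq\log\int\phi_+e^U\dd,
\]
the claim follows.

Let $(p,A)$ be a minimum point, and let $\nu=e^V/\int e^V\dd$, which belongs to $L^2$. Varying $p$ shows that $\nu$ satisfies \eqref{eq:moments}. Varying $A$ in a direction $B\geq0$ gives $\tr B(\lambda I-C(\nu))\geq0$, so $\nu\in\K$. Scaling $A$ gives $\tr A(\lambda I-C(\nu))=0$. Both factors are positive semidefinite, so their product is zero. For every $\rho\in\K$, \eqref{eq:Gibbs} yields
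\[
\Ent(\rho)-\int U\rho\dd=\Ent(\rho)-\int V\rho\dd-\tr AC(\rho)\geq-\Psi(p,A),
\]
with equality exactly for $\rho=\nu$. It remains to absorb the normalizing constant in $p$.
\end{proof}

\begin{proposition}\label{prop:Euler}
For $L<\infty$, the functional $\Phi_L$ attains its minimum on $\K$. For $L\leq\infty$, every minimizer $\rho$ can be written, after a unitary change of coordinates, as
\begin{equation}\label{eq:Euler}
\rho=|e^f|^2\exp\sum_{j\geq2}b_j|\zeta_j|^2,\qquad f=p+ND\sum_{1\leq k\leq L}\frac{P_k\rho}k,
\end{equation}
where $b_j\geq0$ and $p$ is a holomorphic polynomial of degree at most $m$. The gradient of $f$ is bounded in $\Ball$, and
\begin{equation}\label{eq:active}
\int|\zeta_1|^2\rho\dd\geq\frac1N.
\end{equation}
\end{proposition}
\begin{proof}
For $L<\infty$, the functional $\I_L$ is bounded and weakly continuous on densities, and the constraints are weakly closed. Lemma~\ref{lem:compact} therefore gives a minimizer.

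Let $L\leq\infty$, let $\rho$ be a minimizer, and put $W=(U_\rho)_{\leq L}$. For $\mu\in\K$, \eqref{eq:pairing} gives
\[
\Ent(\mu)-D\int W\mu\dd+DE(W)=\Phi_L(\mu)+DE\bigl((U_\mu)_{\leq L}-W\bigr).
\]
The right side is minimal at $\mu=\rho$. Hence $\rho$ is the minimizer in Lemma~\ref{lem:multipliers} for $U=DW$.

If $A\neq0$, choose coordinates in which $A=\diag(a_1,\ldots,a_N)$ with $a_1=\max_ja_j>0$. Then $A(\lambda I-C(\rho))=0$ gives $\int|\zeta_1|^2\rho\dd=\lambda$. If $A=0$, put $a_j=0$ and take a top eigenvector of $C(\rho)$ as the first basis vector. In both cases \eqref{eq:active} holds. Since $|\zeta|=1$, we obtain \eqref{eq:Euler} with $b_j=a_1-a_j$, after subtracting $a_1/2$ from $p$.

For $L<\infty$, the function $f$ is a polynomial. For $L=\infty$,
\[
\partial_jf(z)=\partial_jp(z)+ND\int\frac{\bar\eta_j\rho(\eta)}{1-z\cdot\bar\eta}\,d\sigma_\eta.
\]
Here $\rho\in L^3$, because $\rho$ is at most a constant times $e^{DW}$ and $W\in\Dn$. Also $\sup_z\int|1-z\cdot\bar\eta|^{-3/2}d\sigma_\eta<\infty$, because $3/2<N$ \cite[Proposition 1.4.10]{Rudin}. H\"older's inequality shows that $\partial_jf$ is bounded.
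\end{proof}

\section{Classification of the minimizers}
In this section, we prove that every minimizer of $\Phi_L$ on $\K$ is the constant density. We obtain an upper bound for $\Rcal_1$ from the Euler--Lagrange equation and the opposite bound from the constraints.

\begin{proposition}\label{prop:identity}
Let $\rho$ be a minimizer of $\Phi_L$, in the coordinates of Proposition~\ref{prop:Euler}. There is $g\in H^2$ such that $|g|^2=\rho$ on $\Sph$, $\Rcal_1(g)<\infty$, and
\[
\Rcal_1(g)\leq ND\,\Scal_1(g).
\]
\end{proposition}
\begin{proof}
Define the $\ell^2$-valued holomorphic function
\[
g(z)=e^{f(z)}\Bigl(\prod_{j=2}^N\frac{(b_j^{1/2}z_j)^{\gamma_j}}{(\gamma_j!)^{1/2}}\Bigr)_{\gamma_2,\ldots,\gamma_N\geq0}.
\]
By \eqref{eq:Euler}, $|g|^2=\rho$ on the sphere. The vector factor does not involve $z_1$, so $\partial_1g=(\partial_1f)g$. Both $g$ and $\partial_1g$ are bounded, and hence
\[
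\Rcal_1(g)=\ip g{z_1\partial_1g}=\int\zeta_1(\partial_1f)\,\rho\dd<\infty.
\]
The homogeneous expansion of the bounded function $z_1\partial_1f$ converges in $L^2$, so we may integrate term by term. The polynomial $z_1\partial_1p$ has no constant term and contributes zero by \eqref{eq:moments}. Moreover,
\[
\frac1kz_1\partial_1P_k\rho=\sum_{|\bi|=k-1}z_1z_\bi\int\bar\eta_1\bar\eta_\bi\rho\,d\sigma_\eta.
\]
Therefore
\[
\Rcal_1(g)=ND\sum_{|\bi|<L}\Bigl|\int\zeta_1\zeta_\bi\rho\dd\Bigr|^2\leq ND\,\Scal_1(g).\qedhere
\]
\end{proof}

The opposite bound rests on two lemmas. The first is the summation identity of \cite{ChenLu}, applied to $S_1^*g$; we include a short proof.

\begin{lemma}\label{lem:sum}
For every $g\in H^2$, $\sum_\bi\norm{S_\bi^*S_1^*g}_2^2=\Rcal_1(g)/N$.
\end{lemma}
\begin{proof}
Let $x$ be homogeneous of degree $k$. We claim that $\sum_\bi\norm{S_\bi^*x}_2^2=\frac{k+N}N\norm x_2^2$. This is clear for $k=0$. By \eqref{eq:shifts}, $\sum_j\norm{S_j^*x}_2^2=\frac k{k+n}\norm x_2^2$. Separating the empty word and using the claim in degree $k-1$, we get the factor $1+\frac k{k+n}\cdot\frac{k+n}N=\frac{k+N}N$.

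For a fixed word, components of different degrees have orthogonal images. So we may apply the claim to each homogeneous component of $S_1^*g$ and add. By \eqref{eq:shifts}, the result is $\sum_\gamma\frac{|\gamma|+n}N\cdot\frac{\gamma_1}{|\gamma|+n}\norm{g_\gamma z^\gamma}_2^2$.
\end{proof}

\begin{lemma}\label{lem:Bessel}
Let $\rho$ be a density satisfying \eqref{eq:moments} and $\Lambda(\rho)\leq\lambda$. For all complex numbers $c_\bj$, $|\bj|\leq m$,
\[
\int\Bigl|\sum_{|\bj|\leq m}c_\bj\zeta_\bj\Bigr|^2\rho\dd\leq\sum_{|\bj|<m}|c_\bj|^2+\lambda\sum_{|\bj|=m}|c_\bj|^2.
\]
\end{lemma}
\begin{proof}
Grouping the words by their first letter, write the polynomial as $c_\emptyset+\sum_j\zeta_jq_j$. By \eqref{eq:moments}, the left side equals $|c_\emptyset|^2+\int|\sum_j\zeta_jq_j|^2\rho\dd$. If $m=1$, the $q_j$ are constants and the integral is at most $\lambda\sum_j|q_j|^2$. If $m\geq2$, use the pointwise bound $|\sum_j\zeta_jq_j|^2\leq\sum_j|q_j|^2$ and apply the case $m-1$ to each $q_j$.
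\end{proof}

\begin{theorem}\label{thm:moment}
Let $g\in H^2$ with $\Rcal_1(g)<\infty$. Suppose that $\rho=|g|^2$ is a density satisfying \eqref{eq:moments} and $\Lambda(\rho)\leq\lambda$. Then
\begin{equation}\label{eq:moment}
\Rcal_1(g)\geq ND\,\Scal_1(g),
\end{equation}
and equality holds only if $\partial_1g=0$.
\end{theorem}
\begin{proof}
For each word $\bi$, put
\[
x_\bi=S_\bi^*S_1^*g,\qquad u_\bi=\ip g{x_\bi}=\overline{\int\zeta_1\zeta_\bi\rho\dd}.
\]
Then $\Scal_1(g)=\sum_\bi|u_\bi|^2$, which is finite by Lemma~\ref{lem:sum} since $\norm g_2=1$. Also $u_\bi=0$ for $|\bi|<m$. Let $\omega_l=1$ for $0\leq l<m$ and $\omega_m=1/\lambda$, so that $\sum_l\omega_l=D$. Define
\[
q_\bi(z)=\sum_{|\bj|\leq m}\omega_{|\bj|}u_{\bi\bj}z_\bj,\qquad B_\bi=\sum_{|\bj|\leq m}\omega_{|\bj|}|u_{\bi\bj}|^2.
\]
Since $\ip{z_\bj g}{x_\bi}=u_{\bi\bj}$, we have $\ip{q_\bi g}{x_\bi}=B_\bi$. Lemma~\ref{lem:Bessel} gives $\norm{q_\bi g}_2^2\leq B_\bi$. Thus
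\[
\norm{x_\bi-q_\bi g}_2^2\leq\norm{x_\bi}_2^2-B_\bi.
\]
For each $0\leq l\leq m$, a word of length at least $m$ has exactly one factorization $\bi\bj$ with $|\bj|=l$. Hence $\sum_\bi B_\bi=D\Scal_1(g)$. Summing over $\bi$ and using Lemma~\ref{lem:sum}, we obtain
\begin{equation}\label{eq:remainder}
\sum_\bi\norm{x_\bi-q_\bi g}_2^2\leq\frac1N\Rcal_1(g)-D\Scal_1(g),
\end{equation}
which proves \eqref{eq:moment}.

Suppose now that equality holds and $\partial_1g\neq0$. By \eqref{eq:remainder}, $x_\bi=q_\bi g$ for all $\bi$. Hence the linear span $X$ of the $x_\bi$ is finite dimensional, and by linearity
\begin{equation}\label{eq:X}
y=\Bigl(\sum_{|\bj|\leq m}\omega_{|\bj|}\ip g{S_\bj^*y}z_\bj\Bigr)g\qquad(y\in X).
\end{equation}
The space $X$ is nonzero and invariant under the commuting operators $S_j^*$. It therefore contains a joint eigenvector $y$, say $S_j^*y=\bar a_jy$. These relations determine the Taylor coefficients of $y$ and give $y=(1-z\cdot\bar a)^{-N}y(0)$. On the other hand, \eqref{eq:X} reads $y=\ip gy\,\Omega(z\cdot\bar a)g$, where $\Omega(t)=\sum_{l=0}^m\omega_lt^l$. So there is a nonzero $v\in\ell^2$ with
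\[
g(z)=G(z\cdot\bar a)v,\qquad G(t)=\frac1{(1-t)^N\Omega(t)}.
\]
Since $\partial_1g\neq0$, we have $a_1\neq0$.

By \eqref{eq:shifts}, $\partial_1g=(R+N)x_\emptyset=(R+N)(q_\emptyset g)$. The polynomial $q_\emptyset$ is homogeneous of degree $m$. On the line $z=ta/|a|^2$ it therefore equals $\bar a_1ct^m$ for some $c\in\C$, and the last equation becomes $G'=ct^m\bigl((N+m)G+tG'\bigr)$. Thus, as rational functions,
\[
\frac{G'(t)}{G(t)}=\frac{(N+m)ct^m}{1-ct^{m+1}}.
\]
Every finite pole of the right side has residue $-(N+m)/(m+1)$. Since $\Omega(1)=D\neq0$, the left side has residue $-N$ at $t=1$. This forces $N=1$, contrary to $n\geq1$.
\end{proof}

\begin{proposition}\label{prop:classification}
Let $1\leq L\leq\infty$. If $\rho$ minimizes $\Phi_L$ on $\K$, then $\rho=1$.
\end{proposition}
\begin{proof}
The function $g$ of Proposition~\ref{prop:identity} gives equality in \eqref{eq:moment}, so it does not depend on $z_1$. By \eqref{eq:active} and \eqref{eq:shifts},
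\[
\frac1N\leq\norm{S_1g}_2^2=\sum_\gamma\frac{\norm{g_\gamma z^\gamma}_2^2}{|\gamma|+N}.
\]
Since $\norm g_2=1$, all terms with $\gamma\neq0$ vanish. Hence $g$ is constant and $\rho=1$.
\end{proof}

\section{Proof of the inequalities under covariance constraints}
In this section, we deduce Theorems~\ref{thm:entropy} and~\ref{thm:main} from the classification. Sharpness is obtained from concentration at one point in the first case and at the vertices of a regular simplex in the second. We write $L_r=-\log(1-r^2)$.

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
For $L<\infty$, Propositions~\ref{prop:Euler} and~\ref{prop:classification} give $\min_\K\Phi_L=\Phi_L(1)=0$. Letting $L\to\infty$ with $\rho$ fixed proves \eqref{eq:entropy}. A density giving equality minimizes $\Phi_\infty$, so it equals $1$ by Proposition~\ref{prop:classification}.

To prove sharpness for $m=1$, let $w=\lambda/(1+\lambda)$, and let $\nu'$ be the uniform probability measure on $\{\zeta\in\Sph:\zeta_1=-\lambda\}$. Let $\nu$ be the sum of $(1-w)\nu'$ and an atom of mass $w$ at $e_1=(1,0,\ldots,0)$. Then
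\[
\int\zeta\,d\nu=0,\qquad \int\zeta\zeta^*d\nu=\diag\Bigl(\lambda,\frac{1-\lambda}n,\ldots,\frac{1-\lambda}n\Bigr)\leq\lambda I.
\]
Let $\Pi$ be the orthogonal projection on the span of $1,\zeta_j,\bar\zeta_j,\zeta_i\bar\zeta_j$. It has a polynomial kernel, so it acts on measures. The densities
\[
\mu_{r,s}=wJ_{re_1}+(1-w)\int J_{s\eta}\,d\nu'(\eta)
\]
converge weakly to $\nu$ as $r,s\uparrow1$. Given $0<\varepsilon<1$, we can thus fix $s<1$ such that $|\Pi(\nu-\mu_{r,s})|\leq\varepsilon$ for all $s\leq r<1$. Set
\[
\rho_r=\varepsilon+(1-\varepsilon)\bigl(\mu_{r,s}+\Pi(\nu-\mu_{r,s})\bigr).
\]
Then $\rho_r=w'J_{re_1}+(1-w')\beta_r$, where $w'=(1-\varepsilon)w$ and $\beta_r$ is a density bounded uniformly in $r$. Moreover, $\rho_r$ has the same mean and covariance as $\varepsilon\sigma+(1-\varepsilon)\nu$, so $\rho_r\in\K_{1,\lambda}$. Convexity of the entropy, \eqref{eq:bubble}, and \eqref{eq:L2} give, as $r\uparrow1$,
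\[
\Ent(\rho_r)\leq w'NL_r+O(1),\qquad \I(\rho_r)^{1/2}\geq w'L_r^{1/2}-O(1).
\]
Hence the best constant is at most $N/w'$, which tends to $N(1+1/\lambda)$ as $\varepsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho=\rho_F$ and $D=m+\Lambda^{-1}$. By \eqref{eq:moments}, $U_\rho$ has no components of degree at most $m$. Using \eqref{eq:pairing} and Theorem~\ref{thm:entropy} with $\lambda=\Lambda$, we obtain
\begin{align*}
\log Z(F)-\mean F&=\int(F-\mean F)\rho\dd-\Ent(\rho)\\
&\leq2E(F_{>m},U_\rho)-DE(U_\rho)\leq\frac1DE(F_{>m}).
\end{align*}
Equality requires equality in \eqref{eq:entropy}, so that $\rho=1$ and $F$ is constant. Constants clearly give equality. The case $m=1$ implies \eqref{eq:main-d}, since $E(F_{>1})\leq E(F)$.

For sharpness, let $v_0,\ldots,v_d\in\R^d\subset\C^N$ be unit vectors with $v_i\cdot v_j=-1/d$ for $i\neq j$, and define
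\[
F_r(\zeta)=\sum_{i=0}^dU_{J_{rv_i}}(\zeta)=-2N\sum_{i=0}^d\log|1-r\zeta\cdot v_i|.
\]
Then $\mean{F_r}=0$, and \eqref{eq:pairing} gives
\[
E(F_r)=\frac12\sum_{j}F_r(rv_j)=N\sum_{i,j}\log\frac1{1-r^2v_i\cdot v_j}\leq(d+1)NL_r.
\]
Since $|1-r\zeta\cdot v_i|\leq2$ and $\int J_{rv_0}\dd=1$, we also have $\log Z(F_r)\geq NL_r-2Nd\log2$. Therefore $\mathcal J_{\alpha,n}(F_r)\to-\infty$ as $r\uparrow1$ whenever $0<\alpha<1/(d+1)$.

It remains to check the constraints. The function $F_r$ is invariant under the symmetry group of the simplex, which acts irreducibly and nontrivially on $\C^d$, and under the unitary group of the remaining $N-d$ coordinates. Hence $F_r$ is centered and, by Schur's lemma, $C(\rho_{F_r})=\diag(c'_rI_d,c''_rI_{N-d})$. The trace is one, so $c'_r\leq1/d$. Outside any fixed neighborhood of the vertices, $e^{F_r}$ stays bounded, while $Z(F_r)\to\infty$. Thus $c''_r\to0$ if $d<N$. It follows that $\Lambda(\rho_{F_r})\leq1/d$ for $r$ close to $1$.
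\end{proof}

Corollary~\ref{cor:isotropic} is the case $d=n+1$, because $\Lambda(\rho)\leq1/N$ is equivalent to $C(\rho)=I/N$.

\section{Proof of the bounds for the best stability constant}
In this section, we prove Theorem~\ref{thm:stability} by interpolating between the deficit and the distance. Fix $F\in\Dn$ with $\delta(F)>0$. For $\theta\geq0$, define
\begin{equation}\label{eq:Delta}
\Delta(\theta)=\inf_\rho\bigl\{E(F-U_\rho)+(1+\theta)\G(\rho)\bigr\},
\end{equation}
where $\rho$ ranges over all densities of finite entropy. This function is concave, and it is unchanged when $F$ is replaced by $F_\tau$. Testing with $\rho_F$ and with $J_a$, and using \eqref{eq:square} and \eqref{eq:distance}, we find
\begin{equation}\label{eq:Delta-upper}
\Delta(\theta)\leq(1+\theta)\Jone(F),\qquad\Delta(\theta)\leq\delta(F).
\end{equation}

\begin{lemma}\label{lem:penalized}
For $\theta>0$, the infimum in \eqref{eq:Delta} is attained. If $\rho$ is a minimizer and $y=(1+\theta)\G(\rho)$, then
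\begin{equation}\label{eq:triangle}
\delta(F)^{1/2}\leq\bigl(\Delta(\theta)-y\bigr)^{1/2}+\min\Bigl\{\frac y{N\theta},\frac1\theta\Bigr\}^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:square}, the functional in \eqref{eq:Delta} equals
\begin{equation}\label{eq:penalized}
E(F)+\mean F-\int F\rho\dd+(1+\theta)\Ent(\rho)-\theta N\I(\rho).
\end{equation}
Since $\G\geq0$, \eqref{eq:continuity} shows that minimizing sequences have bounded entropy. Lemma~\ref{lem:compact} gives a minimizer $\rho$. By the invariance in Lemma~\ref{lem:duality}, we may replace $(F,\rho)$ by $(F_\tau,\rho_\tau)$ and assume that $\rho$ is centered.

Let $\ell$ be a real linear function on $\C^N=\R^{2N}$. For small $|t|$, the function $(1+t\ell)\rho$ is a density of finite entropy. The second derivative of \eqref{eq:penalized} along this path is nonnegative at $t=0$, that is,
\[
2\theta N\,\I(\ell\rho)\leq(1+\theta)\int\ell^2\rho\dd.
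\]
Add these inequalities for $\ell=\Rea w$ and $\ell=\Ima w$, where $w=\zeta\cdot\bar v$ and $|v|=1$. The parallelogram law gives
\begin{equation}\label{eq:second}
\I(w\rho)+\I(\bar w\rho)\leq\frac{1+\theta}{N\theta}\int|w|^2\rho\dd.
\end{equation}
Note that $\I(\bar w\rho)\geq s_1(\bar w\rho)=|C(\rho)v|^2$. Choosing for $v$ a top eigenvector of $C(\rho)$, we get $\Lambda(\rho)\leq(1+\theta)/(N\theta)$. Theorem~\ref{thm:entropy} with $m=1$ and $\lambda=\Lambda(\rho)$ now yields
\[
N\I(\rho)\leq\Lambda(\rho)\G(\rho)\leq\frac y{N\theta}.
\]

Next, sum \eqref{eq:second} over the standard basis vectors. Since $\sum_js_k(\zeta_j\rho)=s_{k+1}(\rho)$ and $s_1(\rho)=0$, we have $\sum_j\I(\zeta_j\rho)\geq\I(\rho)$. Also $\sum_j\I(\bar\zeta_j\rho)\geq\tr\bigl(C(\rho)^2\bigr)\geq1/N$. Hence $\I(\rho)+1/N\leq(1+\theta)/(N\theta)$, which means $N\I(\rho)\leq1/\theta$.

Finally, the triangle inequality gives
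\[
\delta(F)^{1/2}\leq E(F)^{1/2}\leq E(F-U_\rho)^{1/2}+E(U_\rho)^{1/2}=\bigl(\Delta(\theta)-y\bigr)^{1/2}+\bigl(N\I(\rho)\bigr)^{1/2},
\]
and \eqref{eq:triangle} follows from the two bounds on $N\I(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
We begin with the explicit lower bound. By \eqref{eq:triangle} and the Cauchy--Schwarz inequality,
\[
\delta(F)\leq\Bigl(1+\frac1{N\theta}\Bigr)\Delta(\theta).
\]
So $\Delta>0$ on $(0,\infty)$, and $\Delta(\theta)\to\delta(F)$ as $\theta\to\infty$ by \eqref{eq:Delta-upper}. Since $\Delta\leq\delta(F)$ and $(\Delta-y)^{1/2}\leq\Delta^{1/2}-\frac12y\Delta^{-1/2}$, inequality \eqref{eq:triangle} also gives $y\leq4\Delta(\theta)/(N\theta)$.

The affine function of slope $\G(\rho)$ determined by a minimizer $\rho$ touches $\Delta$ from above at $\theta$. Hence, wherever $\Delta$ is differentiable,
\[
\frac{\Delta'(\theta)}{\Delta(\theta)}=\frac{y}{(1+\theta)\Delta(\theta)}\leq\frac4{N\theta(1+\theta)}.
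\]
The concave function $\Delta$ is locally Lipschitz on $(0,\infty)$. Integrating over $[4/N,\infty)$ and using \eqref{eq:Delta-upper}, we obtain
\[
\delta(F)\leq\Bigl(1+\frac N4\Bigr)^{4/N}\Delta(4/N)\leq\Bigl(1+\frac N4\Bigr)^{4/N}\Bigl(1+\frac4N\Bigr)\Jone(F).
\]
This is the stated lower bound for $c_n$, and it implies the last inequality in \eqref{eq:asymptotics}.

We next show that $c_n>1/2$. With $\theta=1/4$, \eqref{eq:triangle} and \eqref{eq:Delta-upper} give
\[
\delta(F)^{1/2}\leq\bigl(\tfrac54\Jone(F)\bigr)^{1/2}+2.
\]
Thus $\delta(F)\leq\frac32\Jone(F)$ if $\Jone(F)\geq400$. Suppose that $\Jone(F)<400$. By invariance, we may assume that $F$ is centered and has mean zero. Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:centered-stability}
\delta(F)\leq E(F)\leq\bigl(1+\Lambda(\rho_F)\bigr)\Jone(F).
\end{equation}
In particular $E(F)\leq800$. As $Z(F)\geq1$, Theorem~A yields $\norm{\rho_F}_2^2\leq Z(2F)\leq K:=e^{3200}$. Put $\varepsilon=1/(4K)$. For $|v|=1$, the set $\{|\zeta\cdot\bar v|^2>1-\varepsilon\}$ has $\sigma$-measure $\varepsilon^n\leq\varepsilon$, so its $\rho_F$-mass is at most $(K\varepsilon)^{1/2}=1/2$. Hence $\Lambda(\rho_F)\leq1-\varepsilon/2$. Together with \eqref{eq:centered-stability} and the first case, this proves $c_n\geq(2-\varepsilon/2)^{-1}>1/2$.

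It remains to bound $c_n$ from above. For $F\in\Dn$ of mean zero, \eqref{eq:pairing}, \eqref{eq:bubble}, and \eqref{eq:distance} give
\[
\delta(F)=E(F)-\log M(F),\qquad M(F)=\sup_{a\in\Ball}e^{F(a)}(1-|a|^2)^N\geq1.
\]
Therefore $(1-c_n)\delta(F)\geq\delta(F)-\Jone(F)=\log(Z(F)/M(F))$. If the last quantity is positive, it follows that
\begin{equation}\label{eq:test}
1-c_n\geq\frac{\log(Z(F)/M(F))}{E(F)}.
\end{equation}
For an integer $l$ with $2\leq2l\leq N$ and $\kappa>0$, take $F=N\kappa\Rea q$, where $q=z_1^2+\cdots+z_{2l}^2$. Then $E(F)=lN\kappa^2$, and
\[
M(F)=\max_{0\leq t\leq1}e^{N\kappa t}(1-t)^N=
\begin{cases}1,&\kappa\leq1,\\ e^{N(\kappa-1)}\kappa^{-N},&\kappa>1.\end{cases}
\]
The monomial norms give $\norm{q^j}_2^2=\frac{n!}{(n+2j)!}q(\partial)^jq^j$, and $q(\partial)q^j=4j(j+l-1)q^{j-1}$. Hence
\[
Z(F)=\norm{e^{N\kappa q/2}}_2^2=\sum_{j\geq0}\binom{j+l-1}{l-1}\frac{n!\,(N\kappa)^{2j}}{(n+2j)!}.
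\]
For $l=1$ and $\kappa\downarrow0$, we get $\log Z(F)=N\kappa^2/(N+1)+O(\kappa^4)$. Thus \eqref{eq:test} gives $1-c_n\geq1/(n+2)$.

Now fix $l\geq2$ and $\kappa>1$, and let $n\to\infty$. Let $\pi_k=e^{-N\kappa}(N\kappa)^k/k!$ be the Poisson weights with mean $N\kappa$. The preceding formulas can be written as
\[
\frac{Z(F)}{M(F)}=\kappa\,\frac{N!\,e^N}{N^N}\sum_{j\geq0}\binom{j+l-1}{l-1}\pi_{n+2j}.
\]
The factor in front of the sum is at least one. The integers of a given parity have Poisson mass $\frac12+o(1)$. By Chebyshev's inequality, the same is true of the integers $n+2j$ with $j\geq(\kappa-1)N/4$. Consequently, $Z(F)/M(F)\geq cN^{l-1}$ for large $n$, where $c>0$ depends only on $l$ and $\kappa$. By \eqref{eq:test},
\[
\liminf_{n\to\infty}\frac{n(1-c_n)}{\log n}\geq\frac{l-1}{l\kappa^2}.
\]
Letting $l\to\infty$ and $\kappa\downarrow1$ completes the proof of \eqref{eq:asymptotics}.
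\end{proof}

\end{document}
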